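\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\let\mc\mathcal
\let\on\operatorname
\let\der\partial
\let\ox\otimes
\let\la\lambda
\let\ga\gamma
\let\ve\varepsilon
\let\Om\Omega
\let\leq\leqslant
\let\geq\geqslant
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\mm{{\mathfrak m}}
\def\qq{{\mathfrak q}}
\def\slt{{\mathfrak{sl}_2}}
\def\Sing{\on{Sing}}
\def\Sel{\on{Sel}}
\def\ord{\on{ord}}
\newcommand{\fl}[1]{\Big[\frac{#1}p\Big]}

\begin{document}

\title[KZ equations modulo $p$ and the Heine--Stieltjes cone]
{Polynomial solutions of the $\slt$ KZ equations modulo $p$\\ and the Heine--Stieltjes cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

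\begin{abstract}
We study the $\slt$ KZ equations over $\F_p$ with arbitrary level, highest weights and number of points, on the singular vectors of depth $k<p$. We determine their $p$-curvature operators, and hence the space of all polynomial solutions. The operators act by multiplication on the fiber of an explicit module of rational functions. These functions live on the cone of second order differential equations having a polynomial solution. Their poles are bounded by integer parts of the exponents of the master function divided by $p$. The solutions of the KZ equations are dual to the minimal generators of the module.

We deduce a numerical criterion for the existence of a full set of solutions. For a range of levels we also give a closed formula for the number of solutions, which counts solutions that are not $\F_p$-hypergeometric.
\end{abstract}

\maketitle

{\small\noindent
{\it Key words\/}: KZ equations, $p$-curvature, Selberg integral, Cohen--Macaulay modules

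\noindent
{\it 2020 Mathematics Subject Classification\/}: 13A35 (13C14, 33C60, 32G20)\par}

\setcounter{tocdepth}{1}
{\small\tableofcontents\par}

\section{Introduction}

The KZ equations \cite{KZ} govern the correlation functions of the Wess--Zumino--Witten model. Over $\C$ they are solved by $k$-dimensional hypergeometric integrals \cite{SV1}, where $k$ is the depth of the weight subspace. Schechtman and Varchenko \cite{SV2} found that the same integrands produce polynomial solutions modulo a prime $p$, the {\it $\F_p$-hypergeometric solutions}. A system in characteristic $p$ may have fewer independent solutions than its rank, and the solutions need not be hypergeometric. Thus the basic problem is to find all solutions. By Cartier's theorem this means finding the common kernel of the $p$-curvature operators.

For $k=1$, Varchenko \cite{V2} proved that all solutions are $\F_p$-hypergeometric under the assumption of ample reduction. Varchenko and Vologodsky \cite{VV} solved the problem for $k=1$ and tensor powers of the two-dimensional module, at every level. For odd tensor powers of that module and $\kappa=\pm2$, Belkale, Mukhin and Varchenko \cite{BMV} found all solutions with $k=2$. For $k=3$, $\kappa=2$ they detected solutions which are not hypergeometric. In general, the eigenvalues of the $p$-curvature were computed by Etingof and Varchenko \cite{EV2}, and eigenvectors were constructed by Tarasov and Varchenko \cite{TV}. When the parameters lie in $\F_p$, all eigenvalues vanish, and these results do not determine the kernel.

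\smallskip
Here we determine the $p$-curvature of the $\slt$ KZ equations for every $\kappa\in\F_p^\times$, all highest weights, any number of points, and all $k<p$. The answer is given in terms of one variety $Y$, which depends neither on $\kappa$ nor on the weights. It consists of the equations
\[
\ve_0\,y''+\sum_{i=1}^n\frac{\ve_i}{t-z_i^p}\,y'-\sum_{i=1}^n\frac{h_i}{t-z_i^p}\,y=0
\]
that have a polynomial solution of degree at most $k$. The level and the weights define a divisor on $Y$, whose coefficients are explicit integer parts. Let $\mc M$ be the corresponding module of rational functions. Our main result, Theorem \ref{thm main}, says that the $p$-curvature operators are dual to the operators of multiplication by $h_1,\dots,h_n$ on $\mc M/\ve\mc M$. If some highest weights are less than $k$, one passes to an explicit quotient. Hence the solutions are dual to the minimal generators of the module. The theorem also gives the Hilbert series of $\mc M$.

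The proof uses the shift operators that change the exponents of the master function by integers. They connect any KZ system with one particular system, whose $p$-curvature module is the ring of functions on $Y$. The zeros and poles of the shift operators modulo $p$ are read off from the gamma factors of the Selberg integral. The idea of studying $p$-curvature through shift operators is due to \cite{EV1,EV2}.

\smallskip
Section \ref{sec KZ} contains the equations, and Section \ref{sec lead} the leading terms of their complex solutions. In Section \ref{sec cone} we define $Y$ and $\mc M$ and state the main theorem. It is proved in Sections \ref{sec shift} and \ref{sec proof}.

In Section \ref{sec full} we obtain a numerical condition for the existence of a full set of solutions, valid at every level. It extends the notion of ample reduction, and it is necessary and sufficient when all highest weights are at least $k$.

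In Section \ref{sec count} we list the generators of $\mc M$ when $-1/\kappa$ is congruent to a positive integer less than $p/k$. This gives a binomial formula for the number of solutions, and non-hypergeometric solutions already for $k=2$. For the remaining levels the main theorem reduces the count to linear algebra in $\mc M$, but we do not have a closed formula.

\section{KZ equations}
\label{sec KZ}

\subsection{Description of equations}
Throughout the paper $p$ is an odd prime, $n\geq3$, and $1\leq k<p$. We fix $\kappa\in\F_p^\times$ and $m_1,\dots,m_n\in\{1,\dots,p-1\}$. The largest integer not exceeding $x$ is denoted by $[x]$. Put
\[
w_i=z_i^p,\qquad K=\F_p(w_1,\dots,w_n)\ \subset\ F=\F_p(z_1,\dots,z_n).
\]

The tensor product of the irreducible $\slt$-modules with highest weights $m_i$ is the space $L=\F_p[x_1,\dots,x_n]/(x_i^{m_i+1})$, with $f=\sum x_i$ and $e=\sum(m_i\der_i-x_i\der_i^2)$. Here $\der_i=\der/\der x_i$. Let $L[k]$ be the part of degree $k$, and let $\Sing L[k]\subset L[k]$ be the kernel of $e$. The {\it KZ equations} for a function $I(z)$ with values in $\Sing L[k]$ are
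\begin{equation}
\label{KZ}
\frac{\der I}{\der z_i}=\frac1\kappa\sum_{j\ne i}\frac{\Om_{ij}}{z_i-z_j}\,I,\qquad
\Om_{ij}=e^{(i)}f^{(j)}+f^{(i)}e^{(j)}+\frac{h^{(i)}h^{(j)}-m_im_j}2\,.
\end{equation}
The polynomial solutions form an $\F_p[w]$-module, denoted by $\on{Sol}$.

Choose integers $M_0,\dots,M_n$ and define $M_\infty$ by
\begin{equation}
\label{M}
M_0\equiv\frac1\kappa,\quad M_i\equiv-\frac{m_i}\kappa\pmod p,\qquad
M_\infty=2p-1-\sum_{i=1}^nM_i-(2k-2)M_0 .
\end{equation}
We write $M=(M_0,\dots,M_n)$.

\subsection{Equations with variable parameters}
Let $V$ be the part of degree $k$ of the ring $\Z[x_1,\dots,x_n]/(x_1+\dots+x_n)$. It has the basis $x^\ga=x_2^{\ga_2}\cdots x_n^{\ga_n}$, where $\ga_2+\dots+\ga_n=k$. Its rank is
\[
N=\binom{k+n-2}k .
\]
For $\la=(\la_0,\dots,\la_n)$ put
\[
\Om_{ij}(\la)=(\la_jx_i-\la_ix_j)(\der_i-\der_j)-\la_0\,x_ix_j(\der_i-\der_j)^2,
\qquad H_i(\la,z)=\sum_{j\ne i}\frac{\Om_{ij}(\la)}{z_i-z_j}.
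\]
For $\la_0\ne0$ this is $\la_0\Om_{ij}$ on the Verma modules with highest weights $-\la_i/\la_0$. The operator $\Om_{ij}(\la)$ commutes with $x_i+x_j$ and with $\tilde e=\sum_a(\la_a\der_a+\la_0x_a\der_a^2)$. The operators $\nabla_i(\la)=\der/\der z_i-H_i(\la,z)$ define a flat connection $\nabla(\la)$ with fiber $V$. In characteristic $p$ its {\it $p$-curvature operators} are the commuting linear operators
\[
\Psi_i(\la)=\nabla_i(\la)^p .
\]
For $0\leq s<k$, let $V^{i,s}\subset V$ consist of the multiples of $x_i^{s+1}$. This subspace is invariant under $\nabla(\la)$ if $\la_i+s\la_0=0$.

\begin{lem}
\label{lem cartier}
The $F$-span of $\on{Sol}$ is dual to the space
\[
(V\ox F)\Big/\Big(\sum_{i=1}^n\on{im}\Psi_i(-M)+\sum_{i:\ m_i<k}V^{i,m_i}\ox F\Big),
\]
and the rank of $\on{Sol}$ equals the dimension of this space.
\end{lem}

\begin{proof}
The Shapovalov form identifies $\Sing L[k]$ with the dual of $L[k]/fL[k-1]$, which is the quotient of $V\ox\F_p$ by the subspaces $V^{i,m_i}$. The operators $\Om_{ij}$ are symmetric. Hence system \eqref{KZ} is dual to $\nabla(-M)$ on that quotient. Now apply Cartier's theorem \cite[Theorem 5.1]{K}.
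\end{proof}

\subsection{Hypergeometric solutions}
The master function and the weight function are
\[
\Phi_\la=\prod_{a<b}(t_a-t_b)^{2\la_0}\prod_{a=1}^k\prod_{i=1}^n(t_a-z_i)^{\la_i},
\qquad
\omega=\prod_{a=1}^kX(t_a),\quad X(t)=\sum_{i=1}^n\frac{x_i}{t-z_i}.
\]
They satisfy the following identity, see \cite{SV1}; it is checked by partial fractions:
\begin{equation}
\label{SV}
H_i(\la,z)\,\omega=\frac{\der\log\Phi_\la}{\der z_i}\,\omega+
\sum_{a=1}^k\frac{\der\log\Phi_\la}{\der t_a}\,\frac{x_i}{t_a-z_i}\prod_{b\ne a}X(t_b).
\end{equation}
It implies that $\nabla_i(\la)(\Phi_\la\omega)$ is a sum of derivatives with respect to the $t_a$. Hence the integrals of $\Phi_\la\,\omega\,dt$ are flat sections.

Replace the exponents $2\la_0$, $\la_i$ with positive integers congruent to $2M_0$, $M_i$, and regard $\omega$ as $L[k]$-valued. The coefficients of the monomials $t_1^{l_1p-1}\cdots t_k^{l_kp-1}$ in $\Phi\,\omega$ are the {\it $\F_p$-hypergeometric solutions} of \eqref{KZ}, see \cite{SV2}. Those obtained from the least positive exponents span all the others over $\F_p[w]$.

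\section{Leading terms}
\label{sec lead}

\subsection{Exponents}
Introduce variables $u=(u_2,\dots,u_n)$ by $z_j-z_1=u_ju_{j+1}\cdots u_n$. Every difference $z_i-z_j$ is a monomial in $u$ times a unit of $\Z[[u]]$. We have $u_j\,\der/\der u_j=\sum_{i\leq j}(z_i-z_1)\,\der/\der z_i$ and
\begin{equation}
\label{res}
\sum_{i\leq j}(z_i-z_1)H_i(\la,z)=\Om_{[j]}(\la)+O(u),\qquad
\Om_{[j]}=\sum_{i<i'\leq j}\Om_{ii'}.
\end{equation}
The entries of this series lie in $\Z[\la][[u]]$. For a multi-index $\ga$ put
\[
k_j=\ga_2+\dots+\ga_j,\qquad \Lambda_j=\la_1+\dots+\la_j,\qquad
\rho_j(\ga,\la)=k_j\big(\Lambda_j+(k_j-1)\la_0\big),
\]
where $k_1=0$. Then
\begin{equation}
\label{diff}
\rho_j(\ga,\la)-\rho_j(\ga',\la)=(k_j-k'_j)\big(\Lambda_j+(k_j+k'_j-1)\la_0\big).
\end{equation}

\begin{lem}
\label{lem v}
The space $V\ox\Q(\la)$ has a basis $v_\ga$ such that $\Om_{[j]}v_\ga=\rho_j(\ga,\la)v_\ga$ for all $j$. The difference $v_\ga-x^\ga$ contains only monomials that exceed $x^\ga$ in the lexicographical ordering with $x_n>\dots>x_2$. Moreover, $x_1^k=\sum c_\ga v_\ga$, where
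\begin{equation}
\label{c}
c_\ga=(-1)^k\prod_{j=2}^n\binom{k-k_{j-1}}{\ga_j}\prod_{s=0}^{k-k_j-1}
\frac{\Lambda_{j-1}+(k_{j-1}+k_j+s)\la_0}{\Lambda_j+(2k_j+s)\la_0}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $f_j=x_1+\dots+x_j$. If $v(x_1,\dots,x_j)$ has degree $a$ and $\tilde ev=0$, then
\[
\tilde e\,f_j^mv=m\big(\Lambda_j+(2a+m-1)\la_0\big)f_j^{m-1}v .
\]
Hence $\Q(\la)[x_1,\dots,x_j]=\bigoplus_mf_j^m\ker\tilde e$. Put $v^{(1)}=1$, and let $v^{(j)}\in\ker\tilde e$ be congruent to $x_j^{\ga_j}v^{(j-1)}$ modulo $f_j$. Let $v_\ga$ be the class of $v^{(n)}$.

Modulo $f_j$, the operator $\Om_{[j]}$ acts on polynomials of degree $k_j$ in $x_1,\dots,x_j$ as the scalar $\rho_j$. This gives the eigenvalues. Triangularity follows from the relation $f_j=-x_{j+1}-\dots-x_n$ in $V$. To find the coefficient of $f_j^{k-k_j}v^{(j)}$ in $f_{j-1}^{k-k_{j-1}}v^{(j-1)}$, apply $\tilde e^{\,k-k_j}$ and reduce modulo $f_j$. The product of these coefficients is \eqref{c}.
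\end{proof}

A point $\la$ over a field of characteristic $p$ is called {\it separating} if
\begin{equation}
\label{sep}
\Lambda_j+c\la_0\ne0\qquad\text{for all}\quad 1\leq j<n,\quad c\in\F_p .
\end{equation}
By \eqref{diff}, the vectors $(\rho_j(\ga,\la))_{j=2}^{n-1}$ are then distinct. An irreducible polynomial $\pi\in\F_p[\la]$ with $\pi(0)=0$ is called {\it separating} if it is not proportional to any form in \eqref{sep}. Every such polynomial becomes separating after a suitable renumbering of the points $z_i$. Indeed, if $\pi=\sum_{i\in J}\la_i+c\la_0$ with $J$ nonempty, it is enough to put an element of $J$ last.

\subsection{Leading terms of complex solutions}
For generic complex $\la$, the connection $\nabla(\la)$ has a basis of flat sections
\[
G_\ga(\la)=u^{\rho(\ga,\la)}\big(v_\ga+O(u)\big),\qquad u^\rho=\prod_ju_j^{\rho_j}.
\]
The series converge near $u=0$ and have coefficients in $\Q(\la)$. Define
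\begin{equation}
\label{Sel}
\Sel_\ga(\la)=\prod_{j=2}^n\prod_{s=0}^{\ga_j-1}
\frac{\Gamma(\Lambda_{j-1}+(2k_{j-1}+s)\la_0)\,\Gamma(\la_j+s\la_0)\,\Gamma(1+(s+1)\la_0)}
{\Gamma(\Lambda_j+(2k_j-2-s)\la_0)\,\Gamma(1+\la_0)}\,.
\end{equation}
Let $z_1<\dots<z_n$ be real, and let all $\la_i$ be real, large and generic. Let $\Pi_\ga(\la)$ be the integral of $|\Phi_\la|\,\omega\,dt$ over $\prod_j[z_{j-1},z_j]^{\ga_j}$. This is a flat section. The next lemma is a version of the asymptotic formulas in \cite{V1}.

\begin{lem}
\label{lem Sel}
The section $\Pi_\ga-(-1)^k\Sel_\ga G_\ga$ is a linear combination of the $G_{\ga'}$ with $\ga'\ne\ga$ and $k'_j\geq k_j$ for all $j$. In particular, the $\Pi_\ga$ are linearly independent.
\end{lem}

\begin{proof}
On $[z_{j-1},z_j]$ substitute $t=z_1+(z_j-z_1)\tau$, and let $u\to0$. The form $X(t)\,dt$ tends to
\[
-\Big(\frac{x_j}{\tau(1-\tau)}+\frac{x_{j+1}+\dots+x_n}{\tau}\Big)d\tau .
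\]
The function $u^{-\rho(\ga,\la)}|\Phi_\la|$ tends to a product over $j$. Its $j$-th factor involves the $\ga_j$ variables on the $j$-th interval and equals
\[
\prod_a\tau_a^{\Lambda_{j-1}+2k_{j-1}\la_0}(1-\tau_a)^{\la_j}\prod_{a<b}|\tau_a-\tau_b|^{2\la_0}.
\]
By dominated convergence, $u^{-\rho(\ga,\la)}\Pi_\ga$ has a limit. By Selberg's formula \cite{Se}, the coefficient of $x^\ga$ in the limit is $(-1)^k\Sel_\ga$. Since the limit exists, $G_{\ga'}$ can occur in $\Pi_\ga$ only if $\rho_j(\ga',\la)\geq\rho_j(\ga,\la)$ for all $j$. The terms with $\ga'\ne\ga$ do not contribute to the limit.
\end{proof}

\section{The Heine--Stieltjes cone}
\label{sec cone}

\subsection{Definition of the cone}
Let $R=K[\ve_0,\dots,\ve_n]$. Let $P$ be the quotient of $R[h_1,\dots,h_n]$ by the relations
\begin{equation}
\label{rel}
\sum_ih_i=0,\qquad \sum_iw_ih_i=k\big(\ve_1+\dots+\ve_n+(k-1)\ve_0\big).
\end{equation}
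Then $P$ is a polynomial ring over $R$ in the variables
\[
\theta_j=\sum_{i\leq j}(w_i-w_1)h_i,\qquad j=2,\dots,n-1 .
\]
All $\ve_i,h_i$ have degree one, and $\mm$ denotes the ideal they generate. Consider the operator
\[
\mc D=\prod_{i=1}^n(t-w_i)\,\Big(\ve_0\frac{d^2}{dt^2}+\sum_{i=1}^n\frac{\ve_i}{t-w_i}\,\frac d{dt}-\sum_{i=1}^n\frac{h_i}{t-w_i}\Big).
\]
By \eqref{rel}, it maps the space $\mc P$ of polynomials in $t$ of degree $\leq k$ to the polynomials of degree $\leq k+n-3$. Thus $\mc D$ is a $(k+n-2)\times(k+1)$-matrix of linear forms. Let $B$ be the quotient of $P$ by the maximal minors of this matrix. We call $Y=\on{Spec}B$ the {\it Heine--Stieltjes cone}. A {\it solution} at a point of $Y$ means a nonzero $y\in\mc P$ with $\mc Dy=0$.

Put $\ve_\infty=-\sum_{i=1}^n\ve_i-(2k-2)\ve_0$ and $w_\infty=\infty$. Define the linear forms
\[
\ell_{i,s}=\ve_i+s\ve_0,\qquad i\in\{1,\dots,n,\infty\},\quad 0\leq s<k .
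\]
These forms and $\ve_0$ are pairwise non-proportional. Let $\Delta$ be the product of all of them, including $\ve_0$. The multiplicity of $y$ at $w_\infty$ means $k-\deg y$. The indicial equation at $w_i$ gives the following statement:
\begin{equation}
\label{ind}
\text{if a solution has multiplicity $s+1>0$ at $w_i$, then $\ell_{i,s}=0$.}
\end{equation}

The complex analog of the next lemma belongs to the theory of the Gaudin model and of Heine--Stieltjes polynomials, cf.\ \cite{MTV,Sh}.

\begin{lem}
\label{lem B}
The ring $B$ is a domain and a free $R$-module of rank $N$. Its geometric generic fiber over $R$ consists of $N$ distinct points, which are the joint eigenvalues of the operators $H_i(\ve,w)$. In particular, $B$ acts on $V\ox R$ by $h_i\mapsto H_i(\ve,w)$.
\end{lem}

\begin{proof}
At a point of $Y$ with $\ve=0$ we have $h=0$. Hence $B$ is finite over $R$, and the ideal of minors has the largest possible codimension $n-2$. By the Eagon--Northcott resolution \cite[Theorem A2.10]{E}, the ring $B$ is Cohen--Macaulay of degree $N$. So it is free of rank $N$.

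Over $\ve^0=(0,\dots,0,1)$ there are $N$ distinct points. Their solutions are $y_a=\prod_{i<n}(t-w_i)^{a_i}$, where $\sum a_i=k$. Hence $Y$ is \'etale over a neighborhood of $\ve^0$, and $B$ is reduced. Each of these points lies on one component of $Y$, and each component contains one of them. Given $a$ with $\sum a_i=k-1$, put
\[
y=(t-T)\,y_a,\qquad \ve_n=1,\qquad \ve_i=(1-a_i)\ve_0\quad(0<i<n),
\qquad\frac1{\ve_0}=\sum_{i<n}\frac{(1+a_i)(w_n-T)}{T-w_i}.
\]
Then $\mc Dy=0$ for a unique $h$. We obtain a rational curve in $Y$ with parameter $T$. At $T=w_i$ it passes through the point over $\ve^0$ with solution $(t-w_i)y_a$. These curves connect all $N$ points, so $Y$ is irreducible.

At the generic point, $y$ has $k$ simple roots, different from all $w_i$. The equation $\mc Dy=0$ says that the roots form a critical point of $\Phi_\ve(t,w)$, and that $h_i=\der\log\Phi_\ve/\der w_i$. By \eqref{SV}, the nonzero vector $\omega$ is an eigenvector with eigenvalues $h_i$.
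\end{proof}

\subsection{Divisors}
\label{sec div}
Let $\ve$ be a separating point over a field $\Bbbk$. By \eqref{res}, the element $\theta_j$ acts on $V$ by a matrix over $\Bbbk[[u]]$ with constant term $\Om_{[j]}(\ve)$. By Lemma \ref{lem v} and Hensel's lemma, these matrices are simultaneously diagonalizable. Hence the fiber of $Y$ over $\ve$ consists of $N$ distinct geometric points $\on{pr}_\ga$, characterized by
\begin{equation}
\label{pr}
\on{pr}_\ga(\theta_j)=\rho_j(\ga,\ve)+O(u)\ \in\ \Bbbk[[u]] .
\end{equation}

Let $\ell$ be a linear factor of $\Delta$. Choosing a numbering for which $\ell$ is separating, we see that $Y$ is \'etale over the generic point of the hyperplane $\ell=0$. So $\ell$ is a uniformizer at each prime divisor of $Y$ over that hyperplane.

Let $D_{i,s}$ be the set of prime divisors over $\ell_{i,s}=0$ along which there is a solution vanishing at $w_i$. For a partition $\mu$ of $k$, let $E_\mu$ be the set of prime divisors over $\ve_0=0$ along which the solution has roots of multiplicities $\mu_1,\mu_2,\dots$. Here the solution is unique up to a factor, since $\mc D$ has order one and $k<p$.

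\begin{lem}
\label{lem label}
Let $i=n$ or $i=\infty$. Over the generic point of $\ell_{i,s}=0$, the point $\on{pr}_\ga$ belongs to $D_{i,s}$ if and only if $\ga_n>s$. Over the generic point of $\ve_0=0$, the point $\on{pr}_\ga$ belongs to $E_\mu$, where $\mu$ consists of the nonzero $\ga_j$.
\end{lem}

\begin{proof}
By \eqref{ind}, the points of $D_{\infty,s}$ are the points of the cone for depth $k-s-1$ with the same $\ve,h$. For $D_{n,s}$, substitute $y=(t-w_n)^{s+1}\tilde y$. We get the cone for depth $k-s-1$, with $\ve_n$ replaced by $\ve_n+2(s+1)\ve_0$ and with $h_i$ replaced by $h_i-(s+1)\ve_i/(w_i-w_n)$ for $i<n$. This changes $\theta_j$ by $O(u)$. In both cases, formula \eqref{pr} for the smaller cone gives exactly the labels with $k_{n-1}\leq k-s-1$.

Let $\ve_0=0$. The cone for depth one has $n-1$ points $h^{(2)},\dots,h^{(n)}$, labeled by the unit multi-indices. Their solutions $t-T_j$ are distinct. The polynomial $\prod(t-T_j)^{\ga_j}$ is a solution for $h=\sum\ga_jh^{(j)}$. This point is $\on{pr}_\ga$ by \eqref{pr}.
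\end{proof}

\subsection{Main theorem}
Let $\mc M$ be the set of all $g\in B[1/\Delta]$ such that
\begin{equation}
\label{def M}
\ord_{D_{i,s}}g\ \geq\ \fl{M_i+sM_0},\qquad
\ord_{E_\mu}g\ \geq\ \sum_j\sum_{s=1}^{\mu_j}\Big(\fl{sM_0}-\fl{M_0}\Big)
\end{equation}
for all $i\in\{1,\dots,n,\infty\}$, $0\leq s<k$ and all $\mu$, and such that $g$ is regular along all other prime divisors. Each inequality is required for every prime divisor in the indicated set. Then $\mc M$ is a finitely generated graded $B$-module, reflexive over $R$.

If $m_i<k$, let $\mc M^{(i)}\supset\mc M$ be defined in the same way, with the bound along $D_{i,m_i}$ decreased by one. Finally, put $\Sigma_j=M_1+\dots+M_j+2k_jM_0$ and
\begin{multline}
\label{d}
d(\ga)=\sum_{j=2}^n\sum_{s=0}^{\ga_j-1}\bigg(1+\fl{\Sigma_{j-1}+sM_0}+\fl{M_j+sM_0}\\
-\fl{\Sigma_j-(s+2)M_0}+\fl{(s+1)M_0}-\fl{M_0}\bigg).
\end{multline}

\begin{thm}
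\label{thm main}
For all $\kappa,m_1,\dots,m_n$ and all $k<p$, the following statements hold.
\begin{enumerate}
\item[(i)] There is an isomorphism
\[
V\ox F\ \to\ \big(\mc M/(\ve_0,\dots,\ve_n)\mc M\big)\ox_KF,
\]
which transforms each $\Psi_i(-M)$ to multiplication by $h_i$. For $m_i<k$ it maps $V^{i,m_i}\ox F$ onto the span of the image of $\ell_{i,m_i}\mc M^{(i)}$.

\item[(ii)] The $F$-span of the solutions of system \eqref{KZ} is the space of $K$-linear maps to $F$ from
\begin{equation}
\label{gens}
\mc M\Big/\Big(\mm\mc M+\sum_{i:\ m_i<k}\ell_{i,m_i}\,\mc M^{(i)}\Big).
\end{equation}
The rank of $\on{Sol}$ equals the dimension of \eqref{gens}. If all $m_i\geq k$, this is the minimal number of generators of $\mc M$.

\item[(iii)] The module $\mc M$ is free over $R$, with a homogeneous basis of degrees $d(\ga)$.
\end{enumerate}
\end{thm}

Part (ii) follows from part (i) and Lemma \ref{lem cartier}. Parts (i) and (iii) are proved in Section \ref{sec proof}.

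\begin{rem}
The isomorphism is given by formula \eqref{iota} below. The solutions themselves are obtained from their $F$-span by applying the product of the $(p-1)$-st powers of the $n$ KZ operators.
\end{rem}

\section{Shift operators}
\label{sec shift}

\subsection{Shift operators over $\C$}
The existence of the following operators is classical, see \cite{A,EV1}. We need their normalization.

\begin{lem}
\label{lem A}
For $\nu\in\Z^{n+1}$ there is an invertible matrix $A_\nu(\la,z)$ over the ring $\Q(\la)[(z_i-z_j)^{\pm1}]$ such that $\nabla(\la+\nu)A_\nu=A_\nu\nabla(\la)$. For every numbering of the points, it satisfies
\[
A_\nu\,G_\ga(\la)=\pm\,\frac{\Sel_\ga(\la+\nu)}{\Sel_\ga(\la)}\ G_\ga(\la+\nu).
\]
\end{lem}

\begin{proof}
Consider the complement to the hyperplanes $t_a=t_b$, $t_a=z_i$, and its de Rham cohomology twisted by $\Phi_\la$, over the field $\Q(\la,z)$. The cohomology vanishes outside degree $k$, see \cite{ESV}. The symmetric group acts freely, and the Euler characteristic is $\pm(n-1)n\cdots(n+k-2)$. Hence the skew-symmetric part of the cohomology has dimension $N$.

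A cohomological relation can be integrated over $\prod[z_{j-1},z_j]^{\ga_j}$ when $\la$ is large. So by Lemma \ref{lem Sel} the coordinates of $\omega\,dt$ form a basis of the skew-symmetric part. Define $A_\nu$ by the condition that $\Phi_\nu\,\omega\,dt$ is cohomologous to $A_\nu\,\omega\,dt$. This definition does not depend on the numbering and is invariant under translations of $z$.

We have $A_\nu\Pi_\ga(\la)=\pm\Pi_\ga(\la+\nu)$. Hence $A_\nu$ is invertible and intertwines the connections. Therefore $A_\nu^{\pm1}$ has no poles in $z$ outside the diagonals. For generic $\la$ the exponents $\rho(\ga,\la)$ are distinct modulo integers, so $A_\nu G_\ga(\la)$ is proportional to $G_\ga(\la+\nu)$. Lemma \ref{lem Sel} gives the coefficient.
\end{proof}

\subsection{Shift operators over $\F_p$}
Let $\xi=(\xi_0,\dots,\xi_n)$ be variables, and let $\nu,\nu'\in\Z^{n+1}$. Put
\[
A=A_{\nu'-\nu}(\nu+\xi,z),\qquad q_\ga=\pm\Sel_\ga(\nu'+\xi)/\Sel_\ga(\nu+\xi),
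\]
with the signs of Lemma \ref{lem A}. The function $q_\ga$ is a ratio of products of linear polynomials. Their linear parts are nonzero modulo $p$, since $k<p$. For a linear form $\ell$ that is nonzero modulo $p$ and for integers $a,a'$, we have in characteristic $p$
\begin{equation}
\label{ord}
\ord_\ell\,\frac{\Gamma(a'+\ell)}{\Gamma(a+\ell)}=\fl{a'-1}-\fl{a-1}.
\end{equation}

\begin{lem}
\label{lem red}
The matrices $A^{\pm1}$ can be reduced modulo $p$, and $\det A$ equals $\pm\prod q_\ga$ times a product of integer powers of the $z_i-z_j$. Let $\pi\in\F_p[\xi]$ be separating, and let $O_\pi$ be the localization of $\F_p[\xi]$ at $\pi$. Then modulo $p$
\begin{equation}
\label{fact}
A=U_{\nu'}\cdot\on{diag}\big(u^{\rho(\ga,\nu'-\nu)}\,q_\ga\,\eta_\ga\big)\cdot U_\nu^{-1}.
\end{equation}
Here $\eta_\ga=1+O(u)$ and the matrices $U_\nu,U_{\nu'}$ do not depend on $\pi$ and are invertible over $O_\pi[[u]]$. The $\ga$-th column of $U_\nu$ equals $v_\ga+O(u)$ and spans a line invariant under $\nabla(\nu+\xi)$.
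\end{lem}

\begin{proof}
We work in characteristic zero. Let $O$ be the localization of $\Z[\xi]$ at the preimage of the ideal $(\pi)$. For $\ga'\ne\ga$ choose $j$ with $k'_j\ne k_j$. By \eqref{diff}, all elements
\begin{equation}
\label{units}
a+\rho_j(\ga,\nu+\xi)-\rho_j(\ga',\nu+\xi),\qquad a\in\Z,
\end{equation}
are units of $O$. The vector $v_\ga$ is obtained from $x^\ga$ by a spectral projector of the operators $\Om_{[j]}$. Hence the $v_\ga$ form a basis of $V\ox O$.

Let the $\ga$-th column $g$ of $U_\nu$ be $G_\ga(\nu+\xi)$ divided by its coordinate along $v_\ga$. Denote by $\mc H_j$ the series \eqref{res}. In the basis $(v_{\ga'})$ we have
\[
u_j\,\der g/\der u_j=\mc H_jg-(\mc H_jg)_\ga\,g .
\]
This expresses each Taylor coefficient of $g_{\ga'}$, multiplied by one of the units \eqref{units}, as a polynomial over $O$ in coefficients of lower degree. So $U_\nu$ is invertible over $O[[u]]$, and the same is true for $U_{\nu'}$.

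Lemma \ref{lem A} gives \eqref{fact} with $\eta_\ga=1+O(u)\in\Q(\xi)[[u]]$. The entries of $A$ have a common denominator in $\Z[\xi]$. Hence $\delta\eta_\ga\in O[[u]]$ for some nonzero $\delta\in O$. Taking traces in the equation $\nabla(\nu'+\xi)A=A\nabla(\nu+\xi)$, we see that $\det A$ is a function of $\xi$ times a product of integer powers of the $z_i-z_j$. By \eqref{fact}, that function is $\pm\prod q_\ga$, and $\prod\eta_\ga$ is a unit of $O[[u]]$.

The regular local ring $O[[u]]$ is factorial, and prime elements of $O$ remain prime in it. Hence each $\eta_\ga$ is a unit times an element of $\Q(\xi)$. Since its constant term is $1$, it is a unit.

Thus the expansions of $A^{\pm1}$ in $u$ have no $p$ in the denominators. After multiplication by a power of $\prod(z_i-z_j)$, the entries become polynomials in $u$. Hence $A^{\pm1}$ can be reduced modulo $p$.
\end{proof}

\section{The $p$-curvature module}
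\label{sec proof}

\subsection{Action of $B$}
From now on we work in characteristic $p$ and set
\[
\ve_i=\xi_i-\xi_i^p,\qquad \hat R=F[[\xi]]=F[[\ve]],\qquad \hat B=B\ox_R\hat R .
\]
For a linear form $\ell$ over $\F_p$, the ratio $\ell(\ve)/\ell(\xi)=1-\ell(\xi)^{p-1}$ is a unit at $\xi=0$.

The next lemma and its proof are due to Etingof and Varchenko \cite{EV2}. Lemma \ref{lem red} supplies their periodicity hypothesis for every $p>k$.

\begin{lem}
\label{lem EV}
For every $\nu\in\Z^{n+1}$, the formulas $h_i\mapsto\Psi_i(\nu+\xi)$ define an action of $B$ on $V\ox F[\xi]$.
\end{lem}

\begin{proof}
By Lemma \ref{lem red}, the characteristic polynomial of a general linear combination of the $\Psi_i(\nu+\xi)$ does not depend on $\nu$. Its $j$-th coefficient has degree $\leq pj$ in $\xi$. Hence that coefficient is a polynomial in $\ve$ of degree $\leq j$. On the other hand, $\Psi_i(\xi)=H_i(\xi,w)+O(\xi^2)$. So the coefficient is homogeneous and equals the corresponding coefficient for the operators $H_i(\ve,w)$. By Lemma \ref{lem B}, the $\Psi_i(\nu+\xi)$ have $N$ distinct joint eigenvalues, and these satisfy the relations of $B$.
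\end{proof}

The element $\theta_j$ acts as the $p$-curvature of the vector field $u_j\,\der/\der u_j$. By \eqref{res}, this is a matrix over $\F_p[\xi][[u]]$ with constant term $\Om_{[j]}-\Om_{[j]}^p$. Its eigenvalue on the $\ga$-th column of $U_\nu$ is $\rho_j(\ga,\ve)+O(u)$. Therefore
\begin{equation}
\label{col}
\text{$B$ acts on the $\ga$-th column of $U_\nu$ through the point $\on{pr}_\ga$.}
\end{equation}
This holds for generic $\xi$, and also modulo any separating linear form.

\subsection{A cyclic system}
Put $\beta=(\beta_0,\beta_1,\dots,\beta_n)=(0,\,1-p,\,-1,\,0,\dots,0)$.

\begin{lem}
\label{lem cyc}
Let $\nu=\beta$. Consider the $N$ vectors $\theta^\alpha x_1^k$, where $\theta^\alpha=\theta_2^{\alpha_2}\cdots\theta_{n-1}^{\alpha_{n-1}}$ and $|\alpha|\leq k$. Their determinant is a unit of $\F_p[[\xi,u]]$. The map
\[
\phi:\hat B\to V\ox\hat R,\qquad g\mapsto g\,x_1^k,
\]
is an isomorphism, and the monomials $\theta^\alpha$ form a basis of $B$ over $R$.
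\end{lem}

\begin{proof}
Write elements of $V$ as polynomials in $x_1,x_3,\dots,x_n$. Modulo $p$ we have
\[
\Om_{[j]}(\beta)=(x_{j+1}+\dots+x_n)\,\der/\der x_1,\qquad j=2,\dots,n-1 .
\]
The $p$-th powers of these operators vanish. Hence at $\xi=u=0$
\[
\theta^\alpha x_1^k=\frac{k!}{(k-|\alpha|)!}\ x_1^{k-|\alpha|}\prod_j(x_{j+1}+\dots+x_n)^{\alpha_j},
\]
and these vectors form a basis. So $\phi$ is a surjection between free $\hat R$-modules of rank $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}(i)}
Take $\nu=-M$ and $\nu'=\beta$ in Lemma \ref{lem red}, and put
\begin{equation}
\label{iota}
\iota=\phi^{-1}A .
\end{equation}
The map $\iota$ is injective and transforms $\Psi_i(-M+\xi)$ to multiplication by $h_i$. We claim that
\begin{equation}
\label{claim}
\iota(V\ox\hat R)=\mc M\ox_R\hat R .
\end{equation}
Both sides are reflexive $\hat R$-modules. So it is enough to compare them after inverting $\Delta$, and after localizing at each linear factor of $\Delta$.

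Let $\pi\in\F_p[\xi]$ be irreducible, with $\pi(0)=0$ and $\pi\nmid\Delta(\xi)$. Choose a numbering for which $\pi$ is separating. By \eqref{Sel}, all $q_\ga$ are units of $O_\pi$. By \eqref{fact}, the matrices $A^{\pm1}$ have no pole along $\pi$. Hence both sides of \eqref{claim} become $\hat B[1/\Delta]$ after inverting $\Delta$.

Now let $\ell$ be a linear factor of $\Delta(\xi)$. If $\ell=\ell_{i,s}$ with $i\ne\infty$, renumber the points, together with the coordinates of $M$ and $\beta$, so that $i=n$. Then $\ell$ is separating. Let $\mc O$ be the localization of $F[\xi]$ at $\ell$. The ring $B\ox_R\mc O$ is \'etale over the discrete valuation ring $\mc O$. So its fractional ideal $\iota(V\ox\mc O)$ is determined by its orders at the maximal ideals.

To compute these orders, extend scalars to the localization of $O_\ell[[u]][z_1]$ at $\ell$. This is again a discrete valuation ring with uniformizer $\ell$. By \eqref{fact} and \eqref{col}, the order at the point $\on{pr}_\ga$ equals $\ord_\ell q_\ga$. We compute it from \eqref{Sel} and \eqref{ord}, using $[(-a-1)/p]=-[a/p]-1$.

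\begin{itemize}
\item Let $\ell=\ell_{n,s}$. Only the factor $\Gamma(\la_n+s\la_0)$ contributes, and it is present exactly when $\ga_n>s$. Since $[(\beta_i-1)/p]=-1$ for all $i\geq1$, it contributes $[(M_n+sM_0)/p]$.

\item Let $\ell=\ell_{\infty,s}$. Only the factor $1/\Gamma(\Lambda_n+(2k-2-s)\la_0)$ contributes, and it is present exactly when $\ga_n>s$. Since $\sum\beta_i=-p$, it contributes
\[
\fl{M_\infty+sM_0-2p}-\fl{-p-1}=\fl{M_\infty+sM_0}.
\]

\item Let $\ell=\xi_0$. For $1\leq s\leq\ga_j$, the factor $\Gamma(1+s\la_0)/\Gamma(1+\la_0)$ contributes $[sM_0/p]-[M_0/p]$, since $p\nmid sM_0$.
\end{itemize}
By Lemma \ref{lem label}, these are the bounds \eqref{def M}. This proves \eqref{claim}. Setting $\xi=0$ gives the required isomorphism.

Finally, let $m_i<k$ and $\ell=\ell_{i,m_i}$. Renumber so that $i=n$. Modulo $\ell$, the subspace $V^{n,m_n}$ is invariant under $\nabla(-M+\xi)$. Hence it is spanned by columns of $U_{-M}$. By Lemma \ref{lem v}, these are the columns with $\ga_n>m_n$, and they correspond to $D_{n,m_n}$. So $\iota$ maps the free module $\ell\,V\ox\hat R+V^{n,m_n}\ox\hat R$ onto $\ell\,\mc M^{(n)}\ox_R\hat R$. Now set $\xi=0$.
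\qed

\subsection{Proof of Theorem \ref{thm main}(iii)}
By \eqref{claim}, the graded module $\mc M$ is free over $R$. We return to the original numbering. Let $\mc R$ be the ring $\F_p[[\ve]]$ with all nonzero linear forms inverted. Each element of $\mc R$ is a sum of homogeneous components. Denote by $\ord$ the lowest degree of a nonzero component.

Evaluate $c_\ga$ at $\la=\beta+\xi$. There $\Lambda_1$ is a unit and $\Lambda_2,\dots,\Lambda_n$ vanish at $\xi=0$. So $\ord c_\ga=\ga_2-k$ by \eqref{c}. In \eqref{ord}, the terms coming from $\Sel_\ga(\beta+\xi)$ add up to $\ga_2-k$, and those coming from $\Sel_\ga(-M+\xi)$ add up to $d(\ga)$. Thus
\begin{equation}
\label{ordq}
\ord q_\ga=d(\ga)+\ga_2-k,\qquad \ord(q_\ga/c_\ga)=d(\ga).
\end{equation}
By \eqref{claim}, the sum of the degrees of a homogeneous basis of $\mc M$ equals $\sum|\alpha|+\ord\det A$. Since $\sum|\alpha|=\sum(k-\ga_2)$, this is $\sum d(\ga)$. It is therefore enough to find $N$ homogeneous elements $g_\ga\in\mc M\ox_KF$ of degrees $d(\ga)$ that are linearly independent over $F[\ve]$.

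Let $g_\ga$ be the component of degree $d(\ga)$ of $\iota(x^\ga)$. Formula \eqref{fact} holds over $O_\pi[[u]]$ for every separating $\pi$, so it holds over $\mc R[[u]]$. By \eqref{col},
\begin{equation}
\label{tri}
\on{pr}_{\ga'}\big(\iota(x^\ga)\big)=\frac{(U_\beta^{-1}Ax^\ga)_{\ga'}}{(U_\beta^{-1}x_1^k)_{\ga'}}
=u^{\rho(\ga',\beta+M)}\Big(\frac{q_{\ga'}}{c_{\ga'}}\,a_{\ga'\ga}+O(u)\Big).
\end{equation}
Here $(a_{\ga'\ga})$ is the constant term of $U_{-M}^{-1}$. It is unitriangular by Lemma \ref{lem v}.

By Lemma \ref{lem cyc}, the coordinates of $\iota(x^\ga)$ in the basis $\theta^\alpha$ lie in $\F_p[[\ve,u]]$ after multiplication by a power of $\Delta$ and a monomial in $u$. So their expansions in $\ve$ and in $u$ commute. The Taylor coefficients of $\on{pr}_{\ga'}(\theta_j)$ in $u$ are homogeneous of degree one, because $H_i(\ve,w)$ is linear in $\ve$. Hence $\on{pr}_{\ga'}(g_\ga)$ is obtained from \eqref{tri} by taking the component of degree $d(\ga)$ in every coefficient.

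After removing the monomials in $u$, the matrix $(\on{pr}_{\ga'}(g_\ga))$ has a triangular constant term. Its diagonal entries are nonzero by \eqref{ordq}. So the $g_\ga$ are independent.
\qed

\section{Full set of solutions}
\label{sec full}

\subsection{Criterion}
We say that system \eqref{KZ} has a {\it full set of solutions} if the rank of $\on{Sol}$ equals $\dim\Sing L[k]$.

\begin{thm}
\label{thm full}
If the number $d(\ga)$ in \eqref{d} does not depend on $\ga$, then system \eqref{KZ} has a full set of solutions. If all $m_i\geq k$, this condition is also necessary.
\end{thm}

\begin{proof}
The operators $h_i$ raise the degree by one. So they vanish on $\mc M/\ve\mc M$ if $d(\ga)$ is constant.

Conversely, assume that all $m_i\geq k$ and that there is a full set of solutions. Then $h_i\mc M\subset\ve\mc M$ for all $i$. Let $\mc M_d$ be the nonzero component of lowest degree. Then $R\mc M_d$ is a nonzero $B$-submodule. Since $B$ is a domain, its rank over $R$ is $N$. Hence all $d(\ga)$ equal $d$.
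\end{proof}

The grading also gives the following bounds.

\begin{cor}
Any product of more than $\max d(\ga)-\min d(\ga)$ of the $p$-curvature operators of \eqref{KZ} is zero. Let $N_d$ be the number of $\ga$ with $d(\ga)=d$. If all $m_i\geq k$, then
\[
\on{rank}\on{Sol}\ \geq\ \sum_d\max\big(0,\ N_d-(n-2)N_{d-1}\big).\qquad\qed
\]
\end{cor}

\subsection{Examples}
Let $k=1$ and $0<M_i<p$. Then $d(\ga)=0$ for $r=[\sum_{i\geq 1} M_i/p]$ of the $n-1$ indices $\ga$, and $d(\ga)=1$ for the others. There is a full set of solutions exactly when $r=0$ or $r=n-1$, cf.\ \cite{VV}. The second case is the ample reduction of \cite{V2}.

For $k>1$, the constant value can lie strictly between $0$ and $k$. Let $n=3$, $k=2$, $\kappa=-2$, $m_1=m_2=m_3=3$, and $p\geq11$. Take $M_0=(p-1)/2$ and $M_i=(p+3)/2$. Then all three numbers $d(\ga)$ equal $1$, so there are three independent solutions.

\section{Number of solutions}
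\label{sec count}

\subsection{Formula}
In this section we assume that
\[
-1/\kappa\equiv C\pmod p,\qquad 0<kC<p .
\]
For $k=1$ this is no restriction. Take $M_0=-C$ and $0<M_i<p$ for $i=1,\dots,n$. Put
\[
r=\fl{M_1+\dots+M_n-2(k-1)C}.
\]
Set $\bar M_i=M_i$ for $i\leq n$, and $\bar M_\infty=M_\infty+(r-1)p$. Then $0\leq\bar M_\infty<p$. For $i\in\{1,\dots,n,\infty\}$ and for a set $S$ of such indices, put
\[
b_i=\min\big(k,\ [\bar M_i/C]+1\big),\qquad b(S)=\sum_{i\in S}b_i .
\]
The set $S$ is called {\it admissible} if $b(S)+|S|\leq k$.

\begin{thm}
\label{thm count}
If $r\geq1$, then
\begin{equation}
\label{count}
\on{rank}\on{Sol}=\sum_S\binom{k+r-1-b(S)}{r-1+|S|}.
\end{equation}
The sum is over all admissible subsets $S$ of $\{i\mid m_i\geq k\}\cup\{\infty\}$.
\end{thm}

The theorem is proved in Section \ref{sec gen}.

\begin{cor}
If the sum in \eqref{count} contains a nonempty set $S$, then the $\F_p$-hypergeometric solutions span a submodule of $\on{Sol}$ of smaller rank.
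\end{cor}

\begin{proof}
In this case $k\geq2$. The least positive exponent of $t_a-t_b$ is the odd number $p-2C$. Hence the $\F_p$-hypergeometric solutions are skew-symmetric in $l_1,\dots,l_k$. For degree reasons they vanish unless all $l_a\leq k+r-1$. So their rank is at most $\binom{k+r-1}k$, which is the term with $S=\emptyset$.
\end{proof}

\subsection{Generators}
\label{sec gen}
Under our assumptions, the bounds \eqref{def M} along $E_\mu$ are zero. Along $D_{i,s}$ the bound is $0$ for $s<b_i$ and $-1$ for $s\geq b_i$; for $i=\infty$ one subtracts $r-1$ in addition. Denote the module with these bounds by $\mc N$. It makes sense for any $r\geq1$ and any integers $1\leq b_i\leq k$.

Let $y_{i,j}$ and $\chi_{i,j}$ be the $j$-th Taylor coefficients at $w_i$ of $y\in\mc P$ and of $\mc Dy$. For $i=\infty$ these are the coefficients of $t^{k-j}$ and $t^{k+n-3-j}$, respectively. We have
\begin{equation}
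\label{rec}
\chi_{i,s}=a_{i,s}\,\ell_{i,s}\,y_{i,s+1}+(\text{a combination of }y_{i,0},\dots,y_{i,s}),\qquad a_{i,s}\in K^\times,
\end{equation}
where the coefficients of the combination are linear forms in $P$. Let $\mc P_S\subset\mc P$ be defined by the equations $y_{i,j}=0$ for $i\in S$, $j\leq b_i$. Its dimension is $k+1-b(S)-|S|$ if $S$ is admissible, and zero otherwise.

Let $y$ be the solution at the generic point of $Y$. For a form $\varphi$ on $\mc P$ of degree $r-1+|S|$, put
\[
g_{S,\varphi}=\frac{\varphi(y)}{y_{\infty,0}^{\,r-1}}\ \prod_{i\in S}\frac{\varpi_i}{y_{i,0}},\qquad
\varpi_i=\prod_{s<b_i}\ell_{i,s}.
\]
This is a rational function on $Y$, homogeneous of degree $b(S)$. By \eqref{rec},
\begin{equation}
\label{cramer}
\varpi_i\,y_{i,j}/y_{i,0}\in\mm B\qquad\text{for}\quad j\leq b_i .
\end{equation}
Adjoining a fraction such as $\varpi_i/y_{i,0}$ is the construction of Kustin and Miller \cite{KM}.

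\begin{lem}
\label{lem gen}
Assume that $|S|\leq n-1-r$ for every admissible $S$. Then all $g_{S,\varphi}$ lie in $\mc N$. They lie in $\mm\mc N$ if $\varphi$ vanishes on $\mc P_S$, and they define an isomorphism
\[
\bigoplus_{S\ \mathrm{admissible}}\on{Sym}^{r-1+|S|}\mc P_S^*\ \to\ \mc N/\mm\mc N .
\]
\end{lem}

\begin{proof}
Let $\mc N'$ be the $B$-module generated by all $g_{S,\varphi}$. Let $Z\subset Y$ be the preimage of the union of the lines through the origin in $\ve$-space that are defined over $\F_p$. Then $\dim Z=1$. Outside $Z$ the solution is unique up to a factor. This is clear if $\ve_0=0$. If $\ve_0\ne0$ and there are two independent solutions, then for each $i$ some solution vanishes at $w_i$, and \eqref{ind} applies. So outside $Z$ we may locally normalize $y$ to be a regular nonvanishing vector.

\smallskip
{\it Step 1: codimension one.} The function $y_{i,0}$ is a unit along every prime divisor outside the sets $D_{i,s}$. Along $D_{i,s}$, formula \eqref{rec} shows that $y_{i,0}$ divides $y_{i,1},\dots,y_{i,s}$ and $\ell_{i,s}y_{i,s+1}$. Since $y_{i,s+1}$ is a unit there by \eqref{ind}, the order of $y_{i,0}$ is one. Hence $\mc N'\subset\mc N$, with equality in codimension one.

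\smallskip
{\it Step 2: a filtration.} Order the subsets $S$ so that $b(S)$ does not decrease, and add the generators in this order. We get a filtration of $\mc N'$. By \eqref{cramer}, if $\varphi$ vanishes on $\mc P_S$, then $g_{S,\varphi}$ is a combination of earlier generators with coefficients in $\mm$. So only admissible sets contribute.

For admissible $S$, the operator $\mc D$ maps $\mc P_S$ to the subspace where $\chi_{i,s}=0$ for $i\in S$, $s<b_i$. This gives a matrix of linear forms of size
\[
(k+n-2-b(S))\times(k+1-b(S)-|S|).
\]
Let $Q_S$ be the symmetric power of degree $r-1+|S|$ of the cokernel of its transpose. If this degree is zero, put $Q_S=B$. Then $Q_S$ maps onto the $S$-th quotient of the filtration.

By \eqref{ind}, the support of $Q_S$ lies over a finite union of subspaces of codimension $|S|$ in $\ve$-space. Hence the maximal minors have the largest possible codimension $n-2+|S|$. Since $r-1\leq n-2$, the module $Q_S$ is Cohen--Macaulay by \cite[Theorem A2.10]{E}. Its dimension is $n+1-|S|\geq3$.

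\smallskip
{\it Step 3: points outside $Z$.} Let $\qq\in Y\setminus Z$. Let $\mc A$ be the local ring of $\mathbb P(\mc P)\times\on{Spec}P$ at $(y,\qq)$. Then $B_\qq$ is the quotient of the regular ring $\mc A$ by a regular sequence, the $k+n-2$ coefficients of $\mc Dy$.

Let $S_0$ be the set of those $i$ for which $y\in\mc P_{\{i\}}$ at $\qq$. It is admissible. For $i\notin S_0$ we have $\varpi_i/y_{i,0}\in B_\qq$ by \eqref{cramer}. For $i\in S_0$ write $\mathbf y_i=(y_{i,0},\dots,y_{i,b_i})$ and $\chi_i=(\chi_{i,0},\dots,\chi_{i,b_i-1})$. Complete the $\chi_i$, $i\in S_0$, by a sequence $\chi'$ to a basis of the space spanned by the coefficients of $\mc Dy$.

The sequence $(y_{i,0},\chi_i)$ is regular, since $y_{i,0}$ is nonzero in the domain $B_\qq$. By \eqref{rec}, it is obtained from $\mathbf y_i$ by a triangular matrix whose determinant is a unit times $\varpi_i$. Therefore the ideals $(\mathbf y_i)$ and $(y_{i,0},\chi_i,\varpi_i)$ are linked, and the second one is Cohen--Macaulay; see \cite[Corollary 2.3.10]{BH} and \cite[Theorem 21.23]{E}. It follows that the ideal $J_i=(y_{i,0},\varpi_i)\subset\mc A/(\chi_i)$ has projective dimension $b_i$ over $\mc A$, and that there is an exact sequence
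\[
0\to\mc A/(\chi_i)\xrightarrow{\ y_{i,0}\ }J_i\to\mc A/(\mathbf y_i)\to0 .
\]

Consider the derived tensor product over $\mc A$ of $\mc A/(\chi')$ and all $J_i$, $i\in S_0$. It has a filtration indexed by the subsets $S\subset S_0$. The $S$-th term is the Koszul complex of the sequence formed by $\chi'$, the $\chi_i$ with $i\in S_0\setminus S$, and the $\mathbf y_i$ with $i\in S$. This sequence is regular by the codimension count in Step 2, and its quotient is $(Q_S)_\qq$.

So the derived tensor product is a single $B_\qq$-module of rank one, of projective dimension at most $k+n-2$ over $\mc A$. It is maximal Cohen--Macaulay, hence torsion free. Multiplication, followed by division by $y_{\infty,0}^{r-1}\prod_{i\in S_0}y_{i,0}$, identifies it with $\mc N'_\qq$, compatibly with the filtrations. Thus $\mc N'_\qq$ is maximal Cohen--Macaulay, and the surjections of Step 2 are isomorphisms at $\qq$.

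\smallskip
{\it Step 4: conclusion.} Each $Q_S$ has depth at least two at all points of $Z$. So the surjections of Step 2 are isomorphisms everywhere, and $\mc N'$ has depth at least two at all points of $Z$. By Step 3, $\mc N'$ satisfies Serre's condition $S_2$. By Step 1, $\mc N'=\mc N$.

The minimal generators of $Q_S$ have degree $b(S)$, and its relations have larger degrees. The preceding term of the filtration is generated in degrees $\leq b(S)$. Hence the minimal generators of all $Q_S$ together form a minimal system of generators of $\mc N$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm count}.}
We have $\mc M=\mc N$. If $m_i<k$, then $M_i=m_iC$ and $b_i=m_i+1$. In this case $\mc M^{(i)}$ is the module $\mc N$ with $b_i$ replaced by $m_i$.

Let $S$ be admissible for one of these modules. Then $\sum_{i\in S}\bar M_i\leq b(S)C\leq(k-1)C$. The sum of all $n+1$ numbers $\bar M_i$ is $(r+1)p-1+2(k-1)C$. So the sum over the complement of $S$ exceeds $(r+1)(p-1)$, and the complement has at least $r+2$ elements. Thus Lemma \ref{lem gen} applies to $\mc M$ and to all $\mc M^{(i)}$.

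Multiply a generator $g_{S,\varphi}$ of $\mc M^{(i)}$ by $\ell_{i,m_i}$. If $i\in S$, we get the generator $g_{S,\varphi}$ of $\mc M$. If $i\notin S$, we get an element of $\mm\mc M$. Hence the space \eqref{gens} is the sum of the spaces $\on{Sym}^{r-1+|S|}\mc P_S^*$ over the admissible sets that contain no $i$ with $m_i<k$. Now apply Theorem \ref{thm main}(ii).
\qed

\subsection{Examples}
For $k=1$, formula \eqref{count} gives $r=[\sum_{i\geq1} M_i/p]$ for arbitrary weights. For $m_1=\dots=m_n=1$ this is the rank found in \cite{VV}.

Let $\kappa=2$, $k=2$, $m_1=\dots=m_n=1$, $p>n$, and $g\geq2$. Then $C=(p-1)/2$. For $n=2g+1$ we have $r=g-1$ and $b_\infty=2$. The rank is $\binom g2$, in agreement with \cite{BMV}. For $n=2g+2$ we have $r=g-1$ and $b_\infty=1$. The rank is $\binom g2+1$, so not all solutions are $\F_p$-hypergeometric.

\begin{thebibliography}{BMV}

\bibitem[A]{A} K.\,Aomoto, {\it Les \'equations aux diff\'erences lin\'eaires et les int\'egrales des fonctions multiformes}, J. Fac. Sci. Univ. Tokyo {\bf 22} (1975), 271--297

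\bibitem[BMV]{BMV} P.\,Belkale, E.\,Mukhin, A.\,Varchenko, {\it $p$-curvature operators and Satake-type phenomenon for $\slt$ KZ equations with $\kappa=\pm2$}, arXiv:2508.20270

\bibitem[BH]{BH} W.\,Bruns, J.\,Herzog, {\it Cohen--Macaulay rings}, Cambridge University Press, 1998

\bibitem[E]{E} D.\,Eisenbud, {\it Commutative algebra with a view toward algebraic geometry}, Springer, 1995

\bibitem[ESV]{ESV} H.\,Esnault, V.\,Schechtman, E.\,Viehweg, {\it Cohomology of local systems on the complement of hyperplanes}, Invent. Math. {\bf 109} (1992), 557--561

\bibitem[EV1]{EV1} P.\,Etingof, A.\,Varchenko, {\it Periodic and quasi-motivic pencils of flat connections}, arXiv:2401.00636

\bibitem[EV2]{EV2} P.\,Etingof, A.\,Varchenko, {\it $p$-curvature of periodic pencils of flat connections}, arXiv:2401.05652

\bibitem[K]{K} N.\,Katz, {\it Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES {\bf 39} (1970), 175--232

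\bibitem[KZ]{KZ} V.\,Knizhnik, A.\,Zamolodchikov, {\it Current algebra and Wess--Zumino model in two dimensions}, Nucl. Phys. B {\bf 247} (1984), 83--103

\bibitem[KM]{KM} A.\,Kustin, M.\,Miller, {\it Constructing big Gorenstein ideals from small ones}, J. Algebra {\bf 85} (1983), 303--322

\bibitem[MTV]{MTV} E.\,Mukhin, V.\,Tarasov, A.\,Varchenko, {\it Bethe algebra and algebra of functions on the space of differential operators of order two with polynomial solutions}, arXiv:0705.4114

\bibitem[SV1]{SV1} V.\,Schechtman, A.\,Varchenko, {\it Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. {\bf 106} (1991), 139--194

\bibitem[SV2]{SV2} V.\,Schechtman, A.\,Varchenko, {\it Solutions of KZ differential equations modulo $p$}, Ramanujan J. {\bf 48} (2019), 655--683

\bibitem[Se]{Se} A.\,Selberg, {\it Bemerkninger om et multipelt integral}, Norsk Mat. Tidsskr. {\bf 26} (1944), 71--78

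\bibitem[Sh]{Sh} B.\,Shapiro, {\it Algebro-geometric aspects of Heine--Stieltjes theory}, arXiv:0812.4193

\bibitem[TV]{TV} V.\,Tarasov, A.\,Varchenko, {\it Eigenvectors and eigenvalues of $p$-curvature operators for KZ-type differential connections}, arXiv:2609.25269

\bibitem[V1]{V1} A.\,Varchenko, {\it Asymptotic solutions to the Knizhnik--Zamolodchikov equation and crystal base}, Comm. Math. Phys. {\bf 171} (1995), 99--137

\bibitem[V2]{V2} A.\,Varchenko, {\it Determinant of $\F_p$-hypergeometric solutions under ample reduction}, Contemp. Math. {\bf 780} (2022), 287--307, arXiv:2010.11275

\bibitem[VV]{VV} A.\,Varchenko, V.\,Vologodsky, {\it Finding all solutions to the KZ equations in characteristic $p$}, arXiv:2405.05159

\end{thebibliography}

\end{document}
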